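\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Corollaryx}[Theoremx]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\ann}{ann}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\VV}{\mathbb{V}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Annihilators of F-stable submodules and deformation of F-injectivity}
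\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of De Stefani and Ma that F-injectivity deforms when the local cohomology modules have F-stable secondary representations. It rests on a cancellation property for annihilators of F-stable submodules, proved by applying Frobenius once to a \v{C}ech cochain. We also recover their results for sequentially Cohen--Macaulay rings, for rings with perfect residue field, and for $\mathbb{N}$-graded rings.
\end{abstract}

\maketitle

\section{Introduction}

Rings in this article are commutative and Noetherian, and $p$ is a prime number. A local ring $(R,\m)$ of characteristic $p$ is F-injective when Frobenius kills no nonzero class in any of the local cohomology modules $H^i_\m(R)$. This class of singularities goes back to Fedder \cite{Fedder83}.

The deformation problem asks whether $R$ is F-injective as soon as $R/(x)$ is, for a nonzerodivisor $x\in\m$. The answer is positive if $R$ is Cohen--Macaulay \cite[Theorem 3.4]{Fedder83}. More generally, by work of Horiuchi, Miller and Shimomoto, it is positive if $x$ acts surjectively on every $H^i_\m(R)$; see \cite[Theorem 3.7]{HMS} and \cite[Proposition 3.3]{MaQuy}. Ma and Quy showed that this applies when $R/(x)$ is F-full \cite[Corollary 3.8]{MaQuy}. Some extra hypothesis is needed, since Schwede and Simpson have recently given a four-dimensional counterexample \cite{SS}.

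Our purpose is to simplify the proof of the following criterion of De Stefani and Ma \cite[Theorem 3.4]{DM}. We state it in its full form, which contains \cite[Theorem A]{DM}. The terminology is recalled in Section~\ref{prelim}.

\begin{Theoremx}[Theorem \ref{main}]\label{A}
Let $(R,\m)$ be a local ring of characteristic $p$ and dimension $d$, and let $x\in\m$ be a nonzerodivisor such that $R/(x)$ is F-injective. Assume that every $H^i_\m(R)$ with $i\ne d$ has a secondary representation in which each component whose attached prime contains $x$ is F-stable. Then $x$ is a surjective element and $R$ is F-injective.
\end{Theoremx}

The proof in \cite{DM} is a simultaneous induction on the surjectivity of $x$ and the injectivity of all the twisted iterates $x^{p^e-1}F^e$. It chases socle elements through a map of long exact sequences, and then takes $e$ large. For $i=d$ it uses two further results: the F-stability of the secondary components at minimal attached primes, and the description of the attached primes of $H^d_\m(R)$.

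We keep from \cite{DM} the plan of excluding, degree by degree, the components on which $x$ is nilpotent. We carry it out with a cancellation rule (Lemma~\ref{cancel}): if $x$ is surjective on $H^{i-1}_\m(R)$ and $W\subseteq H^i_\m(R)$ is F-stable, then for $r\in R$
\[
rxW=0\quad\Longrightarrow\quad rW=0.
\]
The rule is checked in a few lines in the \v{C}ech complex, and it gives both conclusions of Theorem~\ref{A}. No twisted or iterated Frobenius action appears. The proof uses no long exact sequence, socle or chain condition, and no theorem on attached primes. The degree $i=d$ is immediate from the shape of the complex. The closest earlier statements to the rule are in \cite[Appendix]{HMS} and \cite{MaQuy}; we compare them with it in Remark~\ref{compare}.

Taking $W=H^i_\m(R)$ in the rule settles the case in which there are no embedded attached primes, with no need to decide which components are F-stable (Corollary~\ref{minimal}). We also obtain \cite[Corollary B]{DM} without completion or duality.

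\begin{Corollaryx}[Corollary \ref{seqCM}]
F-injectivity deforms for sequentially Cohen--Macaulay local rings of characteristic $p$.
\end{Corollaryx}

The same computation yields the two variants \cite[Theorems 3.8 and 3.10]{DM}, in which nothing is required of the components attached to $\m$.

\begin{Theoremx}[Theorems \ref{perfect} and \ref{graded}]
In Theorem~\ref{A}, require F-stability only of the components whose attached prime contains $x$ and differs from $\m$. If $R/\m$ is perfect, then $x$ is strictly filter regular and $R$ is F-injective. If instead $R$ is $\mathbb{N}$-graded over a field and $x$ is homogeneous, then $x$ is a surjective element and $R$ is F-injective.
\end{Theoremx}

\section{Preliminaries}\label{prelim}

Unless we say otherwise, $(R,\m)$ is a local ring of characteristic $p$ and dimension $d$, and $x\in\m$ is a nonzerodivisor. We abbreviate $H^i_\m(R)$ to $H^i$, and write $\VV(x)$ for the set of primes containing $x$.

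\subsection{Frobenius actions on the \v{C}ech complex}\label{cech}

By a Frobenius action on an $R$-module we mean an additive endomorphism $F$ satisfying $F(r\eta)=r^pF(\eta)$. A submodule $W$ is F-stable if $F(W)\subseteq W$.

Extend $x$ to a system of parameters $x=x_1,x_2,\dots,x_d$, and form the \v{C}ech complex
\[
C^\bullet:\qquad 0\to R\xrightarrow{\partial}\bigoplus_j R_{x_j}\xrightarrow{\partial}\cdots\xrightarrow{\partial}R_{x_1\cdots x_d}\to 0.
\]
Its cohomology modules are the $H^i$, and we write $[z]$ for the class of a cocycle $z$. Taking $p$-th powers in each summand defines a Frobenius action $F$ on each $C^i$, and $F\partial=\partial F$. The induced action on $H^i$ is the natural one, which does not depend on the elements used to form the complex. We need three basic facts.
\begin{enumerate}
\item[(a)] The element $x$ is a nonzerodivisor on each $C^i$. The quotient $C^\bullet/xC^\bullet$ is the \v{C}ech complex of $R/(x)$, so it computes the modules $H^i_\m(R/(x))$ with their Frobenius actions.
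\item[(b)] Each element of $H^i$ is killed by a power of $x$, because $x\in\m$.
\item[(c)] For $i\geq d$ we have $xH^i=H^i$, because $x$ is invertible on $C^d$ and $C^i=0$ for $i>d$.
\end{enumerate}

\subsection{Secondary representations}

A general reference is \cite[Section 7.2]{BS}. For Theorem~\ref{A} only the definitions are needed.

\begin{Definition}
A nonzero module $W$ is secondary if every element of $R$ acts on it surjectively or nilpotently. The elements acting nilpotently form the prime ideal $\sqrt{\ann_R(W)}$, called the attached prime of $W$. A secondary representation of a module writes it as a finite sum of secondary submodules, its components. The zero module is the empty sum.
\end{Definition}

An Artinian module $M$, such as $H^i$, has a secondary representation with distinct attached primes and no superfluous component. These primes depend only on $M$, and they form the set $\Att_R(M)$.

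\begin{Definition}
We call $x$ a surjective element if $xH^i=H^i$ for all $i$, and strictly filter regular if $H^i/xH^i$ has finite length for all $i$.
\end{Definition}

These notions come from \cite{HMS} and \cite{CMN}, respectively. See \cite[Remark 2.5]{DM} for the equivalence with their formulation by attached primes.

\section{Annihilators of F-stable submodules}

We begin with the cancellation rule.

\begin{Lemma}\label{cancel}
Assume that $R/(x)$ is F-injective and that $xH^{i-1}=H^{i-1}$. Let $W\subseteq H^i$ be an F-stable submodule and let $r\in R$. If $rxW=0$, then $rW=0$. In particular, if a power of $x$ kills $W$, then $W=0$.
\end{Lemma}

\begin{proof}
Let $B=\partial C^{i-2}+xC^{i-1}$ be the module of cochains of degree $i-1$ that are coboundaries modulo $x$. Since $xH^{i-1}=H^{i-1}$, every cocycle in $C^{i-1}$ lies in $B$.

Put $c=rx$ and let $[z]\in W$. As $c$ kills both $[z]$ and $[F(z)]$, we can write $cz=\partial a$ and $cF(z)=\partial b$. Then
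\[
\partial F(a)=c^pF(z)=\partial(c^{p-1}b).
\]
So $F(a)-c^{p-1}b$ is a cocycle, and it lies in $B$. Since $x$ divides $c^{p-1}$, we get $F(a)\in B$. Thus, modulo $x$, the cochain $a$ is a cocycle whose class is killed by Frobenius. As $R/(x)$ is F-injective, $a=\partial u+xv$ for some cochains $u$ and $v$. Applying $\partial$ gives $rxz=x\,\partial v$, and so $rz=\partial v$ by (a). Hence $r[z]=0$.

For the last assertion, cancel the factors of $x$ one at a time.
\end{proof}

\begin{Theorem}\label{main}
Assume that $R/(x)$ is F-injective, and that every $H^i$ with $i\neq d$ has a secondary representation whose components with attached prime in $\VV(x)$ are F-stable. Then $x$ is a surjective element and $R$ is F-injective.
\end{Theorem}

\begin{proof}
We show that $xH^i=H^i$ by induction on $i$. This is trivial for $i<0$, and it is (c) for $i\geq d$. Let $0\leq i<d$ and assume $xH^{i-1}=H^{i-1}$. A component of the given representation of $H^i$ on which $x$ is nilpotent would be F-stable, hence zero by Lemma~\ref{cancel}. So $x$ is surjective on every component, and therefore on their sum $H^i$.

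Lemma~\ref{cancel} now applies in every degree. If $\eta\in H^i$ and $F(\eta)=0$, then $R\eta$ is F-stable, and by (b) a power of $x$ kills it. Hence $\eta=0$.
\end{proof}

This completes the proof of Theorem~\ref{A}. We turn to \cite[Corollaries 3.5 and 3.6]{DM}.

\begin{Corollary}\label{minimal}
Assume that $R/(x)$ is F-injective and that, for $i\ne d$, each prime in $\Att_R(H^i)\cap\VV(x)$ is minimal in $\Att_R(H^i)$. Then $x$ is a surjective element and $R$ is F-injective.
\end{Corollary}

\begin{proof}
Let $0\leq i<d$ and assume $xH^{i-1}=H^{i-1}$. By Lemma~\ref{cancel} with $W=H^i$, the element $x$ is a nonzerodivisor on $R/\ann_R(H^i)$, so it lies in no minimal prime of $\ann_R(H^i)$. These are the minimal members of $\Att_R(H^i)$, because $\sqrt{\ann_R(H^i)}$ is the intersection of the attached primes. By hypothesis $x$ then lies in no attached prime, and so $xH^i=H^i$. By induction and (c), $x$ is a surjective element. The last paragraph of the proof of Theorem~\ref{main} gives F-injectivity.
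\end{proof}

The ring $R$ is sequentially Cohen--Macaulay if it has a chain of ideals $0=M_0\subsetneq\dots\subsetneq M_n=R$ whose quotients $N_j=M_j/M_{j-1}$ are Cohen--Macaulay modules of dimensions $d_1<\dots<d_n$. For such rings the standard computation of local cohomology along the chain (see \cite{Schenzel}) shows that every nonzerodivisor in $\m$ is a surjective element. We include the argument.

\begin{Corollary}\label{seqCM}
If $R$ is sequentially Cohen--Macaulay, then $x$ is a surjective element. If moreover $R/(x)$ is F-injective, then so is $R$.
\end{Corollary}

\begin{proof}
Let $\p\in\Ass_R(N_j)$. Then $\dim R/\p=d_j>\dim M_{j-1}$, so $(N_j)_\p=(M_j)_\p\subseteq R_\p$ and $\p\in\Ass_R(R)$. Hence $x$ is a nonzerodivisor on $N_j$. Since $H^{d_j}_\m(N_j/xN_j)=0$, it acts surjectively on $H^{d_j}_\m(N_j)$. The sequence $0\to M_{j-1}\to M_j\to N_j\to0$ shows that $H^i_\m(M_j)$ is isomorphic to $H^i_\m(N_j)$ if $i=d_j$, and is a quotient of $H^i_\m(M_{j-1})$ otherwise. By induction on $j$, the element $x$ is surjective on every $H^i_\m(M_j)$. The case $j=n$ is the first assertion, and the second follows from the last paragraph of the proof of Theorem~\ref{main}.
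\end{proof}

\subsection{Local rings with perfect residue field}

Set $L_i=H^i/xH^i$. Since $xH^i$ is F-stable, $L_i$ inherits a Frobenius action. As in \cite[Section 5]{MaQuy} and \cite[Theorem 3.8]{DM}, the idea is to replace the vanishing of $L_{i-1}$ with the surjectivity of Frobenius on it.

\begin{Lemma}\label{coker}
Assume that $R/(x)$ is F-injective, and fix $i$.
\begin{enumerate}
\item The map $F$ is injective on $L_i$.
\item If $F(L_{i-1})=L_{i-1}$, then the conclusions of Lemma~\ref{cancel} hold for all F-stable submodules of $H^i$.
\item If $F(L_{i-1})=L_{i-1}$, and $H^i$ has a secondary representation whose components with attached prime in $\VV(x)\smallsetminus\{\m\}$ are F-stable, then $L_i$ has finite length.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If a cocycle $z$ has the form $\partial u+xv$, then $v$ is a cocycle by (a), so $[z]\in xH^i$. Thus reduction modulo $x$ embeds $L_i$ in $H^i_\m(R/(x))$, compatibly with $F$.

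(2) In the proof of Lemma~\ref{cancel}, the equality $xH^{i-1}=H^{i-1}$ served only to place the cocycle $F(a)-c^{p-1}b$ in $B$. Under the present hypothesis this cocycle lies in $F(a')+B$ for some cocycle $a'$. Replacing $a$ with $a-a'$ preserves the equation $cz=\partial a$ and places $F(a)-c^{p-1}b$ in $B$. The rest of the proof is unchanged.

(3) By (2), no component has its attached prime in $\VV(x)\smallsetminus\{\m\}$. Each component is therefore contained in $xH^i$ or killed by a power of $\m$. So a power of $\m$ kills the Artinian module $L_i$, which thus has finite length.
\end{proof}

\begin{Theorem}\label{perfect}
Assume that $R/\m$ is perfect, that $R/(x)$ is F-injective, and that every $H^i$ with $i\ne d$ has a secondary representation whose components with attached prime in $\VV(x)\smallsetminus\{\m\}$ are F-stable. Then $x$ is strictly filter regular and $R$ is F-injective.
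\end{Theorem}

\begin{proof}
We show by induction that $L_i$ has finite length and $F(L_i)=L_i$. For $i<0$ and for $i\geq d$ we have $L_i=0$. Let $0\leq i<d$. By the inductive hypothesis and Lemma~\ref{coker}, the module $L_i$ has finite length and $F$ is injective on it. Such an action is bijective, as observed in \cite[Section 2]{HMS}. Indeed, $F^e(\m L_i)\subseteq\m^{p^e}L_i=0$ for large $e$, so $\m L_i=0$; and an injective $p$-linear endomorphism of a finite-dimensional vector space over a perfect field is onto.

Lemma~\ref{coker}(2) now applies in every degree. Applied to $R\eta$, where $F(\eta)=0$, it gives $\eta=0$.
\end{proof}

\subsection{$\mathbb{N}$-graded rings}

In this subsection $R$ is a $d$-dimensional $\mathbb{N}$-graded ring such that $R_0$ is a field of characteristic $p$, the ideal $\m$ is $R_{>0}$, and $x\in\m$ is a homogeneous nonzerodivisor. As in \cite{DM}, F-injectivity refers to local cohomology at $\m$. We form $C^\bullet$ on a homogeneous system of parameters beginning with $x$. Facts (a)--(c) and Lemmas~\ref{cancel} and~\ref{coker} then hold with the same proofs. Each $H^i$ is graded and Artinian, hence zero in large degrees, and $F$ multiplies degrees by $p$.

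\begin{Theorem}\label{graded}
Assume that $R/(x)$ is F-injective, and that every $H^i$ with $i\ne d$ has a secondary representation whose components with attached prime in $\VV(x)\smallsetminus\{\m\}$ are F-stable. Then $x$ is a surjective element and $R$ is F-injective.
\end{Theorem}

\begin{proof}
We show by induction that $L_i=0$. As before, we may assume that $0\leq i<d$ and $L_{i-1}=0$. The submodule $[H^i]_{\geq0}$ is F-stable and killed by a power of $x$, so it is zero by Lemma~\ref{cancel}. Hence $L_i$ lives in negative degrees. It has finite length by Lemma~\ref{coker}(3), so $F$ is nilpotent on it for degree reasons. By Lemma~\ref{coker}(1), $L_i=0$. The last paragraph of the proof of Theorem~\ref{main} now gives F-injectivity.
\end{proof}

\section{Closing remarks and a question}

We finish by placing Lemma~\ref{cancel} among earlier results and recording the scope of the argument.

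\begin{Remark}\label{compare}
Under the hypotheses of Lemma~\ref{cancel}, the twisted action $x^{p-1}F$ is injective on $H^i$ by \cite[Proposition 3.7]{MaQuy}. That argument is credited there to Schwede and Singh \cite[Lemma A.1]{HMS}, and it descends from Fedder's diagram chase. It gives a second proof of our lemma, since $rxW=0$ implies $x^{p-1}F(rW)=0$. The two proofs are related: modulo $x$, our cochain $a$ represents a preimage of $r[z]$ under the connecting homomorphism. We can dispense with the twist because a single element $c$ kills both $[z]$ and $[F(z)]$, and with the iterates because the rule can be applied repeatedly to the same $W$.

When $R/(x)$ satisfies the stronger condition of being F-anti-nilpotent, the proof of \cite[Theorem 4.2]{MaQuy} gives the stronger conclusion $xW=W$. Annihilators of F-stable submodules have been studied in their own right by Sharp \cite{Sharp} and by Enescu and Hochster \cite{EH}.
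\end{Remark}

\begin{Remark}
Secondary representations enter the proof of Theorem~\ref{main} only by providing a decomposition $H^i=xH^i+W$, with $W$ an F-stable submodule killed by a power of $x$. If such a decomposition is assumed in every degree, then the proof uses only (a) and (b). It then applies to local cohomology supported in any ideal $I$ containing $x$, provided that Frobenius is injective on all $H^i_I(R/(x))$.
\end{Remark}

The example of Schwede and Simpson shows that F-stable secondary representations need not exist, which answers \cite[Question 4.1]{DM}; see \cite{SS}. Its residue field is not perfect. Our argument does not decide the following question, which is closely related to \cite[Question 4.3]{DM}.

\begin{Question}
Under the hypotheses of Theorem~\ref{perfect}, must $x$ be a surjective element?
\end{Question}

\end{document}
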